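\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\wait}{\mathtt{w}}
\newcommand{\cat}{{}^{\frown}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pseudo-jump inversion and the cappable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A c.e.\ set is computable from all c.e.\ inversions of some everywhere increasing pseudo-jump operator if and only if it is cappable. So the cone above a c.e.\ degree can always be avoided in pseudo-jump inversion exactly when that degree is promptly simple. We also show that the standard construction of a low set has no cappable inversion, although every increasing operator sends some cappable set to a set which computes the halting problem.
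\end{abstract}

\maketitle

\section{Introduction}

A construction of a c.e.\ set can be carried out relative to any oracle, and so defines an operator on Cantor space. Jockusch and Shore \cite{JS} discovered that for a suitable c.e.\ oracle, the result of the construction has the degree of the halting problem. This turns constructions of weak sets into constructions of strong incomplete ones. The reach of the method depends on how much else we can demand of the oracle, and the most basic demand is that it should not compute a given c.e.\ set. In this paper we determine exactly when that demand can be met.

\begin{definition}
A \emph{pseudo-jump operator} is a map $J(X)=X\oplus V^X$, where $V^X$ is c.e.\ in $X$, uniformly in $X$. It is \emph{increasing on} a class of sets if $J(X)>_\Tur X$ for all $X$ in the class, and \emph{everywhere increasing} if it is increasing on $2^\omega$. A set $X$ is an \emph{inversion} of $J$ if $J(X)\equiv_\Tur\emptyset'$, and is \emph{$J$-hard} if $J(X)\ge_\Tur\emptyset'$.
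\end{definition}

In these terms, Jockusch and Shore proved that every pseudo-jump operator has a noncomputable c.e.\ inversion. Coles, Downey, Jockusch and LaForte \cite{CDJL} began a systematic study of the requirements that can be added to this theorem. They obtained incomparable c.e.\ inversions of every increasing operator. On the other hand, by a $\mathbf 0'''$-priority argument, they built an operator which is increasing on the c.e.\ sets, together with a noncomputable c.e.\ set lying below all of its c.e.\ inversions. Downey and Greenberg \cite{DG} then gave an everywhere increasing example: the relativisation of the construction, from \cite{FNS}, of a noncomputable strongly jump-traceable set.

In both results the base of the unavoidable cone is manufactured by the proof. This leaves the problem of saying which cones are unavoidable. The answer turns out to be a classical dividing line.

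A c.e.\ set is \emph{cappable} if it is computable or its degree is half of a minimal pair of c.e.\ degrees. Ambos-Spies, Jockusch, Shore and Soare \cite{AJSS} showed that the cappable degrees form an ideal, and that the remaining c.e.\ degrees form a strong filter. The latter are precisely the degrees of promptly simple sets, and also the c.e.\ degrees which join a low c.e.\ degree to $\mathbf 0'$. Our main result is the following.

\begin{theorem}\label{thm:main}
The following are equivalent for a c.e.\ set $E$.
\begin{enumerate}
\item $E$ is cappable.
\item There is an everywhere increasing pseudo-jump operator $J$ such that $E$ is an inversion of $J$, and every $J$-hard c.e.\ set computes $E$.
\item There is a pseudo-jump operator, increasing on the c.e.\ sets, all of whose c.e.\ inversions compute $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A c.e.\ degree $\mathbf e$ is promptly simple if and only if every everywhere increasing pseudo-jump operator has a c.e.\ inversion outside the cone above $\mathbf e$. It is cappable if and only if it is the least degree of a c.e.\ inversion of some everywhere increasing pseudo-jump operator.
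\end{corollary}

In particular, the difference between the hypotheses of \cite{CDJL} and \cite{DG}, increasing on the c.e.\ sets versus increasing everywhere, has no effect on which c.e.\ cones can be made unavoidable.

The operator in Theorem \ref{thm:main} is built from $E$. Our second theorem concerns a familiar one. Let $J_\low$ be the relativisation of the usual finite injury construction of a noncomputable low c.e.\ set, which we spell out in Section \ref{sec:low}.

\begin{theorem}\label{thm:low}
Every c.e.\ inversion of $J_\low$ has promptly simple degree.
\end{theorem}

Downey and Greenberg showed that we cannot always find a minimal pair of c.e.\ inversions. By Theorem \ref{thm:low}, we cannot always find even half of a minimal pair, nor a noncuppable inversion. Any finitely many c.e.\ inversions of $J_\low$ have a promptly simple lower bound, and yet by Theorem \ref{thm:main} the whole collection has none. Theorem \ref{thm:low} may be compared with Cooper's result \cite{Cooper} that Sacks jump inversion is incompatible with cappability.

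The two halves of the equation $J(X)\equiv_\Tur\emptyset'$ play different roles here. Hardness alone accounts for the obstruction in Theorem \ref{thm:main}, but it never obstructs cappability.

\begin{theorem}\label{thm:hard}
If a pseudo-jump operator $J$ is increasing on the c.e.\ sets, then some cappable c.e.\ set is $J$-hard.
\end{theorem}

Applied to the constructions of a $K$-trivial set and of a strongly jump-traceable set, this gives the cappable almost everywhere dominating degree of Barmpalias and Montalb\'an \cite{BM} and the cappable ultrahigh degree of Ng \cite{Ng}. Together with Theorem \ref{thm:main}, it settles cone avoidance for hard sets with no assumption on the base of the cone.

\begin{corollary}\label{cor:all}
A set $B\subseteq\omega$ is computable from a cappable c.e.\ set if and only if for some everywhere increasing pseudo-jump operator $J$, every $J$-hard c.e.\ set computes $B$.
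\end{corollary}

Finally, the obstruction disappears one level up in the Ershov hierarchy.

\begin{theorem}\label{thm:dce}
If a pseudo-jump operator $J$ is increasing on the d.c.e.\ sets, and $E$ is a noncomputable c.e.\ set, then $J$ has a d.c.e.\ inversion which does not compute~$E$.
\end{theorem}

Our results concern the class of all operators, and do not imply the theorem of \cite{DG} about SJT-hard sets. We also leave open whether Corollary \ref{cor:all} holds for sets $B$ which are not of c.e.\ degree when ``$J$-hard set'' is replaced by ``inversion of $J$''.

\subsubsection*{Conventions}
We follow Soare \cite{Soare}. In the standard list of c.e.\ sets, $W_{k,s}\subseteq[0,s)$. A computation which converges within $s$ steps has input, output and oracle queries below $s$. Finite sets and strings are identified with their codes, and the code of a tuple is at least as large as each entry. For a binary string $\sigma$, we write $\sigma\prec X$ if $\sigma$ is an initial segment of $X$, and let $V^\sigma$ be the set of numbers enumerated into $V$ within $|\sigma|$ steps with oracle $\sigma$. Note that if $\seq{X_s}$ is an enumeration of a c.e.\ set, $\sigma\prec X_s$, and $\sigma\not\prec X_t$ for some $t>s$, then $\sigma\not\prec X_r$ for all $r\ge t$.

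A \emph{delay function} is a total computable function $p$ with $p(s)\ge s$ for all $s$. Given computable enumerations of sets $A$ and $U$, we say that $U$ is \emph{$p$-quiet for $A$} if $U$ is infinite and
\[ A_s\rest z=A_{p(s)}\rest z\quad\text{whenever $z$ enters $U$ at stage $s$.} \]
Cappability enters our proofs only through the following result.

\begin{theorem}[\cite{AJSS}; see {\cite[Chapter XIII]{Soare}}]\label{thm:AJSS}
Fix any computable enumeration of a c.e.\ set $A$. Then $A$ is cappable if and only if for every delay function $p$, some $W_k$ is $p$-quiet for $A$.
\end{theorem}

We also use the slowdown lemma \cite[XIII.1.5]{Soare}: given a uniform enumeration of sets $U_n$, there is a computable $g$ such that $W_{g(n)}=U_n$, and each number enters $W_{g(n)}$ later than it enters $U_n$. By the recursion theorem, $g$ may be used in the construction which enumerates the sets $U_n$.

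\section{Minimal pairs}\label{sec:low}

We begin with Theorem \ref{thm:low}, whose proof is the shortest.

\subsection{Discussion}
Suppose that $X$ is c.e.\ and $X\oplus V\equiv_\Tur\emptyset'$. Any c.e.\ set $D$ that we enumerate is computable from $X\oplus V$, so we can use numbers targeted for $D$ as \emph{agitators}: enumerating one forces a change in $X$ or in $V$. To obtain a prompt change in $X$ we must rule out a change in $V$. The lowness requirements leave very few numbers eligible to enter $V$, and since $V$ is $\Delta^0_2$, we can guess the fate of these numbers with finitely many errors. The guessing is in the spirit of Robinson's technique for low sets \cite{Robinson}.

\subsection{Construction}
We recall the definition of $J_\low(X)=X\oplus V$. Working with oracle $X$, we start with $V_0=\emptyset$ and use two kinds of strategies.

The Friedberg--Muchnik strategy $Q_j$ ensures that $V\ne\Phi_j^X$. Its follower $x$ is \emph{realised} at stage $s$ if $\Phi_j^X(x)=0$ within $s$ steps. The strategy requires attention at stage $s$ if it has no follower, or has a realised follower which is not yet in $V$. In the first case it acts by appointing the number $s$ as its follower, and in the second by enumerating its follower into $V$. Initialising $Q_j$ cancels its follower.

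The lowness strategy $L_n$ requires attention at stage $s$ if $\Phi_n^{X\oplus V_{s-1}}(n)$ converges within $s$ steps, and $L_n$ has not acted since it was last initialised. Its action has no effect other than initialising weaker strategies.

The priority ordering is $L_0,Q_0,L_1,Q_1,\dots$. At each stage $s\ge1$, the strongest strategy which requires attention acts, and all weaker ones are initialised. As usual, every strategy acts finitely often, $V\nleq_\Tur X$, and $(X\oplus V)'\equiv_\Tur X'$.

\subsection{Verification}
Let $N$ be the set of numbers $x$ which either are not appointed at stage $x$, or are cancelled without having entered $V$. Then $N$ is c.e.\ in $X$ and disjoint from $V$. Let $Z=\omega\setminus(V\cup N)$.

\begin{lemma}\label{lem:sparse}
For every function $f\le_\Tur X\oplus V$ there is a $u$ such that $Z\cap[u,f(u))=\emptyset$.
\end{lemma}

\begin{proof}
Let $f=\Psi^{X\oplus V}$. Let $u(n,t)$ be the least number exceeding all followers appointed by $Q_0,\dots,Q_{n-1}$ by stage $t$. This is computable from $X$, uniformly, and is eventually constant in $t$. By the recursion theorem, choose $n$ such that for every $Y$, the computation $\Phi_n^{X\oplus Y}(n)$ searches for and outputs the least $t$ such that $\Psi^{X\oplus Y}(u(n,t))$ converges within $t$ steps.

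With $Y=V$ the search succeeds; let $t$ be its result and let $u=u(n,t)$. Thus $L_n$ acts at some stage $s$ after its last initialisation. Since $V\rest s=V_{s-1}\rest s$, the computation seen at stage $s$ is the true one, and so $f(u)<t<s$. A follower $x\in[u,f(u))$ is appointed at stage $x<t$, and since $x\ge u$, it belongs to a strategy weaker than $L_n$. So it is enumerated or cancelled by stage $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose that $X$ is c.e.\ and that $X\oplus V\equiv_\Tur\emptyset'$. Fix an enumeration $\seq{X_s}$ of $X$ and a computable $\{0,1\}$-valued approximation $\seq{v_s}$ of $V$. We enumerate a set $D$. By the recursion theorem we know an index for $D$, and hence a functional $\Phi$ with $\Phi^{X\oplus V}=D$.

A \emph{trap} is a tuple $(\sigma,k,F,c)$, with $\sigma$ a string, $k,c<\omega$ and $F$ a finite set, such that for some string $\tau$ with $|\tau|\le|\sigma|$:
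\begin{itemize}
\item $\Phi^{\sigma\oplus\tau}(\seq{k,F,c})=0$ within $|\sigma|$ steps;
\item if $\tau(x)=1$ then $x\in V^\sigma$, and if $\tau(x)=0$ then $x\in N^\sigma\cup F$.
\end{itemize}
The trap is \emph{sprung} at stage $s$ if $\sigma\prec X_s$, $v_s(x)=0$ for all $x\in F$, and some $z\ge|\sigma|$ enters $W_k$ at stage $s$. In this case we enumerate $\seq{k,F,c}$ into $D$. The traps sprung at stage $s$ form a finite set, computable from $s$.

For a sprung trap we cannot have both $\sigma\prec X$ and $F\cap V=\emptyset$: otherwise $\tau\prec V$, and $\Phi^{X\oplus V}$ would be wrong about $\seq{k,F,c}$. So for all large $t$,
\begin{equation}\label{eq:trap}
\sigma\not\prec X_t,\quad\text{or}\quad v_t(x)=1\text{ for some }x\in F.
\end{equation}
Let $p(s)$ be the least $t\ge s$ such that \eqref{eq:trap} holds for every trap sprung at stage $s$. This is a delay function. By Theorem \ref{thm:AJSS}, it suffices to show that no $W_k$ is $p$-quiet for~$X$.

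Suppose that $W_k$ is $p$-quiet for $X$. If $(\sigma,k,F,c)$ is sprung at stage $s$, then $\sigma\prec X_{p(s)}$, so $v_s(x)\ne v_{p(s)}(x)$ for some $x\in F$. For a fixed $F$ this happens for only finitely many $s$. So there is a least $c_F$ such that $\seq{k,F,c_F}\notin D$. Let $f(u)$ be the largest of the uses of the computations $\Phi^{X\oplus V}(\seq{k,F,c_F})$ for $F\subseteq[0,u)$. Then $f\le_\Tur X\oplus V$.

Take $u$ as in Lemma \ref{lem:sparse}, and let $F=Z\cap[0,u)$. Every number below $f(u)$ lies in $V\cup N\cup F$. So for a sufficiently long $\sigma\prec X$, the string $\tau=V\rest f(u)$ shows that $(\sigma,k,F,c_F)$ is a trap. Since $F\cap V=\emptyset$ and $W_k$ is infinite, this trap is eventually sprung. This contradicts the choice of $c_F$.
\end{proof}

\section{Unavoidable cones}\label{sec:force}

In this section we prove the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}. Fix a cappable c.e.\ set $E$ with enumeration $\seq{E_s}$. Most of the work goes into the following.

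\begin{proposition}\label{prop:force}
There is an everywhere increasing pseudo-jump operator $J$ such that every $J$-hard c.e.\ set computes $E$.
\end{proposition}

\subsection{Discussion}
We enumerate a set $V=V^X$ for each oracle $X$, and a single c.e.\ set $D$ which contains a copy of $E$. Suppose that $X=W_i$ and $\Phi_e^{X\oplus V}=D$. As long as we restrain $V$, the oracle $X$ can read off $E$ from this reduction. But to make $V\nleq_\Tur X$ we must enumerate followers, and this destroys computations on which $X$ has relied.

We therefore provide each follower $x$ with a \emph{guard}: an agitator whose computation has use at most $x$, and so survives the enumeration of $x$. If $E$ later changes on an input for which $X$ has already given an answer, then we put the guard into $D$. This would refute $\Phi_e$, so no such change occurs.

The difficulty is that the enumeration of $D$ has no access to $X$. It has to serve every string which temporarily looks like an initial segment of $W_i$. A guard can be wasted on a string which is later abandoned, and a requirement might lose all of its guards in this way.

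Here we use cappability. If a requirement is never met, then every string served on its behalf is abandoned, and the time this takes is bounded by a delay function $p$. Some $W_k$ is $p$-quiet for $E$. If we begin serving a string only when a large number enters $W_k$, then no guard is wasted. We do not know $k$, so we try each value in turn. To avoid waiting forever for a finite $W_k$, we use a second agitator, which asks $\Phi_e$ whether the wait will end.

One correct pair $(i,e)$ is enough to ensure that $E\le_\Tur X$. So, unlike in \cite{DG}, we never need simultaneous permissions.

\subsection{Construction}
We describe one \emph{run} for each oracle $X$. Stage $s$ of the run consults only $X\rest s$ and the finite set $D_s$, which does not depend on $X$. So a string $\sigma$ determines the first $|\sigma|$ stages of a run, which we call the \emph{$\sigma$-run}. In turn, $D_s$ is defined from the $\sigma$-runs with $|\sigma|<s$. We start with $V_0=\emptyset$.

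Effectively fix pairwise distinct numbers $a(n)$, $b(\sigma)$ and $c(\sigma)$, for $n<\omega$ and $\sigma\in2^{<\omega}$.

\subsubsection*{Strategies}
For each $d=\seq{i,e}$ there is a \emph{module} $M_d$, which consists of strategies $P_{d,0},P_{d,1},\dots$, in decreasing order of priority. We also use the strategies $Q_j$ of Section \ref{sec:low}. The overall priority ordering is
\[ M_0,\ Q_0,\ M_1,\ Q_1,\ \dots. \]
Like $Q_j$, the strategy $P_{d,j}$ tries to make $V\ne\Phi_j^X$, and its followers are realised in the same sense. It has a counter $k$, and each time it acts it performs one of the following steps; $s$ is the current stage.
\begin{enumerate}
\item Choose $b(X\rest s)$ as the guard. The next step is (2).
\item If the guard is in $D_s$, increase $k$ by one; the next step is (1). Otherwise appoint $s$ as the follower; the next step is (3).
\item This step is performed only when the follower is realised. Declare $\sigma=X\rest s$ to be a \emph{request}. The next step is (4).
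\item Let $\sigma$ be the request just made. If $c(\sigma)\in D_s$, enumerate the follower into $V$ and become \emph{satisfied}. Otherwise cancel the follower and increase $k$ by one; the next step is (1).
\end{enumerate}
The strategy requires attention unless it is satisfied, or is waiting at step (3) with an unrealised follower. At the start, and whenever it is initialised, it becomes unsatisfied, loses its guard and follower, and returns to step (1) with $k=0$.

\subsubsection*{The run}
Let $s\ge1$ and $d=\seq{i,e}$. Let $r$ be the last $d$-stage before $s$, as defined below, or $0$ if there is none. The module $M_d$ \emph{checks} the numbers $a(n)$ for $n<r$, and the numbers $b(X\rest t)$ and $c(X\rest t)$ for $t\le r$. It requires attention at stage $s$ if
\begin{itemize}
\item[(a)] $X\rest r=W_{i,s}\rest r$; and
\item[(b)] for every number $y$ that it checks, $\Phi_e^{X\oplus V_{s-1}}(y)$ converges within $s$ steps to $D_s(y)$.
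\end{itemize}
At stage $s$ we select the first item on the list $M_0,Q_0,M_1,Q_1,\dots$ which requires attention. There is one, since almost all $Q_j$ have no follower. If it is some $Q_j$, then $Q_j$ acts. If it is $M_d$, then $s$ is a \emph{$d$-stage}, and the strongest $P_{d,j}$ which requires attention acts. In both cases, we initialise every strategy weaker than the one which acted.

\subsubsection*{Enumerating $D$}
For any string $\sigma$, inspection of the $\sigma$-run tells us whether $\sigma$ is declared a request at stage $|\sigma|$. If it is, the $\sigma$-run also determines the strategy $P_{\seq{i,e},j}$ which made the request, and its counter $k$ and guard at that stage. The \emph{opening time} $t(\sigma)$ is the least $t>|\sigma|$, if there is one, such that
\[ \sigma\prec W_{i,t}\quad\text{and some $z\ge|\sigma|$ enters $W_k$ at stage $t$.} \]
The request is \emph{open} at stage $s$ if $t(\sigma)\le s$ and $\sigma\prec W_{i,s}$. At stage $s$ we put the following numbers into $D$:
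\begin{itemize}
\item $a(n)$, for each $n\in E_s$;
\item $c(\sigma)$, for each request $\sigma$ with $t(\sigma)=s$;
\item the guard of each request $\sigma$ which is open at stage $s$ and for which $E_s\rest|\sigma|\ne E_{t(\sigma)}\rest|\sigma|$.
\end{itemize}
Only strings of length less than $s$ are involved, as promised. So $D$ is c.e., and $J(X)=X\oplus V^X$ is a pseudo-jump operator.

\subsection{Verification}
Fix an arbitrary oracle $X$ and consider its run. A number checked at one $d$-stage is checked at all later ones.

\begin{lemma}\label{lem:preserve}
If a strategy acts at stage $s$, then no weaker strategy later enumerates a number below $s$. If a follower $x$ is enumerated at stage $s$, then $V_s\rest x=V_{x-1}\rest x$.
\end{lemma}

\begin{proof}
Weaker strategies lose their followers at stage $s$, and followers appointed later exceed $s$. For the second statement, every follower below $x$ which survives stage $x$ belongs to a strategy stronger than the owner of $x$. No such strategy acts at a stage in $[x,s]$, since $x$ is not cancelled.
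\end{proof}

\begin{lemma}\label{lem:finitary}
Suppose that for every $d$ there are only finitely many $d$-stages. Then $V\nleq_\Tur X$, and $X$ is not a $J$-hard c.e.\ set.
\end{lemma}

\begin{proof}
By induction, each $Q_j$ is initialised finitely often and then acts at most twice. Its last follower shows that $V\ne\Phi_j^X$.

If $X$ were c.e.\ and $J$-hard, there would be $d=\seq{i,e}$ with $X=W_i$ and $\Phi_e^{X\oplus V}=D$. The number $r$ used by $M_d$ is eventually constant, so $M_d$ would require attention at all large stages. Earlier items on the list are selected only finitely often, so there would be infinitely many $d$-stages.
\end{proof}

For the next two lemmas, suppose instead that $d=\seq{i,e}$ is least such that there are infinitely many $d$-stages. Condition (a) implies that $X=W_i$. There is a stage $s_0$ after which no strategy preceding $M_d$ acts.

\subsubsection*{Diagonalisation}

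\begin{lemma}\label{lem:diag}
For each $j$, the strategy $P_{d,j}$ acts finitely often, and $V\ne\Phi_j^X$.
\end{lemma}

\begin{proof}
Write $P=P_{d,j}$. By induction on $j$, there is a last stage $s_1$ at which $P$ is initialised; let $s_1=0$ if it never is. Suppose that $P$ acts infinitely often. Then after stage $s_1$ it never enumerates a follower, and its counter runs through all values $k<\omega$.

Let $S$ be the set of all strings $\sigma$, properly extending $X\rest s_1$, such that $\sigma$ is a request made by $P$ in the $\sigma$-run and $t(\sigma)$ is defined. We claim that
\begin{equation}\label{eq:false}
\text{no string in $S$ is an initial segment of $X$.}
\end{equation}
Indeed, suppose that $P$ makes a request $\sigma\prec X$ after stage $s_1$. At the next $d$-stage $s$, it performs step (4) and does not enumerate its follower, so $c(\sigma)\notin D_s$. Since $c(\sigma)$ is checked at stage $s$, we have $\Phi_e^{X\oplus V_{s-1}}(c(\sigma))=0$ within $s$ steps. From stage $s$ on, neither $P$ nor a stronger strategy enumerates anything. By Lemma \ref{lem:preserve}, this computation is permanent. Condition (b) at the later $d$-stages shows that $c(\sigma)\notin D$, that is, $t(\sigma)$ is undefined. This proves \eqref{eq:false}.

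Since $X=W_i$, for each $\sigma\in S$ there is a first stage after $t(\sigma)$ at which $\sigma$ is not open, and it is never open again. Let $p(t)$ be the maximum of $t$ and of these stages, for $\sigma\in S$ with $t(\sigma)=t$. These strings have length less than $t$ and can be found effectively, so $p$ is a delay function. By Theorem \ref{thm:AJSS}, fix $k$ such that $W_k$ is $p$-quiet for $E$.

Let $s_2>s_1$ be the stage at which $P$ performs step (1) with counter $k$, choosing the guard $b=b(X\rest s_2)$. We claim that $b\notin D$. Any request $\sigma$ with guard $b$ extends $X\rest s_2$, and so is made by $P$ with counter $k$. If it is open at a stage $s$, then $\sigma\in S$ and $t(\sigma)\le s<p(t(\sigma))$. Some $z\ge|\sigma|$ enters $W_k$ at stage $t(\sigma)$, so quietness gives $E_s\rest|\sigma|=E_{t(\sigma)}\rest|\sigma|$. Hence no request puts $b$ into $D$.

So $P$ goes on to appoint a follower with counter $k$. Since it acts again, it makes a request $\sigma\prec X$ with counter $k$. As $\sigma\prec W_i$ and $W_k$ is infinite, $t(\sigma)$ is defined. This contradicts \eqref{eq:false}.

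Thus $P$ acts finitely often, and so does not require attention at large $d$-stages. Either it is permanently satisfied, or it has a permanent follower which is never realised and never enumerated. In both cases $V\ne\Phi_j^X$.
\end{proof}

\subsubsection*{Reductions}

\begin{lemma}\label{lem:reduce}
$E\le_\Tur X$.
\end{lemma}

\begin{proof}
Let $r_0<r_1<\cdots$ be the $d$-stages after $s_0$. This sequence is computable from $X$, so it suffices to show that $E\rest r_m=E_{r_{m+1}}\rest r_m$ for all $m$. Between two of these stages, only strategies weaker than all those in $M_d$ act. By Lemma \ref{lem:preserve},
\begin{equation}\label{eq:between}
V_{r_{l+1}-1}\rest r_l=V_{r_l}\rest r_l\quad\text{for all }l.
\end{equation}

Suppose that some $n<r_m$ enters $E$ at a stage $t>r_{m+1}$, and fix $q\ge m+1$ with $r_q<t\le r_{q+1}$. Call $y$ a \emph{witness at $r_l$} if $y\in D_t$, $y$ is checked by $M_d$ at stage $r_l$, and $\Phi_e^{X\oplus V_{r_l}}(y)=0$ within $r_l$ steps. We show by induction that there is a witness at $r_l$ for each $l\in[m+1,q]$.

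Suppose first that nothing enters $V$ at stage $r_l$. If $l=m+1$, then $a(n)$ is a witness, by (b) and because $a(n)\in D_t\setminus D_{r_l}$. If $l>m+1$, then by \eqref{eq:between} a witness at $r_{l-1}$ is also a witness at $r_l$.

Suppose next that a follower $x$ enters $V$ at stage $r_l$. Let $\sigma$ and $b$ be the current request and guard of its owner. A strategy which has performed step (3) either acts or is initialised by the end of the next $d$-stage. So the request was made at stage $r_{l-1}$, and $|\sigma|=r_{l-1}>n$. Since $c(\sigma)\in D_{r_l}$, we have $t(\sigma)\le r_l<t$. Since $\sigma\prec X=W_i$, the request is open at every stage from $t(\sigma)$ on. So the entry of $n$ into $E$ ensures that $b\in D_t$.

At stage $x$, when the follower was appointed, $b$ was checked and was not in $D_x$. Hence $\Phi_e^{X\oplus V_{x-1}}(b)=0$ within $x$ steps. By Lemma \ref{lem:preserve}, the same computation holds with $V_{r_l}$ in place of $V_{x-1}$. So $b$ is a witness at $r_l$, completing the induction.

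Finally, let $y$ be a witness at $r_q$. By \eqref{eq:between}, its computation still gives the value $0$ at the start of stage $r_{q+1}$. But $y$ is checked at that stage, and $y\in D_t\subseteq D_{r_{q+1}}$. This contradicts (b).
\end{proof}

Lemmas \ref{lem:finitary}, \ref{lem:diag} and \ref{lem:reduce} prove Proposition \ref{prop:force}. It remains to alter the operator at a single oracle.

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:main}]
Let $\ell^X(s)$ be the largest $n\le s$ such that $X\rest n=E_t\rest n$ for some $t\in[n,s]$. This function is nondecreasing, and is unbounded exactly when $X=E$. Let
\begin{align*}
G^X&=\{x : x\in V^X_s\text{ for some $s$ with }\ell^X(s)\le x\},\\
H^X&=\{n\in\emptyset' : n<\ell^X(s)\text{ for some }s\},
\end{align*}
and let $\widehat J(X)=X\oplus(G^X\oplus H^X)$. If $X\ne E$, then $G^X$ differs finitely from $V^X$ and $H^X$ is finite, so $\widehat J(X)\equiv_\Tur J(X)$. On the other hand, $G^E\le_\Tur E$ and $H^E=\emptyset'$, so $\widehat J(E)\equiv_\Tur\emptyset'$. Being cappable, $E$ is incomplete. So $\widehat J$ is everywhere increasing and is as required.
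\end{proof}

\section{Avoidable cones}\label{sec:avoid}

The implication (2)$\Rightarrow$(3) of Theorem \ref{thm:main} is immediate. An operator is not increasing at any inversion which computes $\emptyset'$. So the next proposition gives both (3)$\Rightarrow$(1) and Theorem \ref{thm:dce}.

\begin{proposition}\label{prop:avoid}
Let $J(X)=X\oplus V^X$ be any pseudo-jump operator, and let $E$ be a noncomputable c.e.\ set. There is a noncomputable d.c.e.\ inversion $A$ of $J$ such that if $E\le_\Tur A$ then $\emptyset'\le_\Tur A$. If $E$ is not cappable, then $A$ can be made c.e.
\end{proposition}

\subsection{Discussion}
We modify the construction of Jockusch and Shore \cite{JS}. When a computation $m\in V^A$ appears, they preserve it and move the weaker coding markers. The oracle $A\oplus V^A$ can detect this move, while $A$ alone may not be able to.

If $A$ currently appears to compute a long initial segment of $E$, we agree to preserve only if we thereby also preserve a disagreement with $E$. Otherwise we enumerate a marker, which $A$ can detect. If $A$ really computes $E$, it will be able to follow the entire construction, and so will be complete. In the c.e.\ version we have to decide at once whether to preserve, and for this we need prompt changes in $E$. In the d.c.e.\ version we can decide later, and extract the marker.

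\subsection{Construction}
We give the two versions together. In the c.e.\ version, use Theorem \ref{thm:AJSS} to fix a delay function $p$ such that no $W_k$ is $p$-quiet for $E$.

The strategies, in order of priority, are $S_0,S_1,\dots$, where $S_{2m}=C_m$ and $S_{2m+1}=T_m$. Let $A_0=\emptyset$. At stage $s\ge1$, the strongest $S_n$ with $n<s$ which requires attention, if there is one, acts and initialises all weaker strategies. The \emph{marker} of $S_n$ is $\seq{n,r}$, where $r$ is the last completed stage at which $S_n$ or a stronger strategy acted, or $0$ if there is none.

\subsubsection*{Coding}
The strategy $C_m$ has two possible reasons to act at stage $s$: that $m\in\emptyset'_s$, and that $\varphi_m$ converges to $0$ on its marker within $s$ steps. It requires attention if one of these holds and it has never acted for that reason. It acts by enumerating its marker into $A$.

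\subsubsection*{Attempts}
The strategy $T_m$ makes \emph{attempts}, and may \emph{keep} one, at which point it becomes \emph{finished}. It starts unfinished. When initialised, it becomes unfinished and discards its attempts. Its \emph{parameter} $z$ is $m$ plus the total number of attempts it has made so far, discarded or not.

An unfinished $T_m$ requires attention at stage $s$ if $m\in V^{A_{s-1}\rest s}$, and acts by making an attempt. Say that $e\le m$ is \emph{ready} if $\Phi_e^{A_{s-1}}\rest z$ converges within $s$ steps and equals $E_s\rest z$. If no $e$ is ready, $T_m$ keeps the attempt. Otherwise, the least ready $e$ is the \emph{index} of the attempt, and we proceed as follows.

\smallskip
\noindent\emph{The c.e.\ version.} Let $c$ be the total number of attempts that $T_m$ has kept. Enumerate $z$ into an auxiliary set $U_{m,c}$. With $g$ given by the slowdown lemma, find the stage $t>s$ at which $z$ enters $W_{g(m,c)}$. If $E_{p(t)}\rest z\ne E_s\rest z$, keep the attempt. Otherwise enumerate the marker of $T_m$ into $A$. All of this is done during stage $s$.

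\smallskip
\noindent\emph{The d.c.e.\ version.} Enumerate the marker of $T_m$ into $A$. At a later stage $t$, if $T_m$ is unfinished, this attempt has not been discarded, and $E_t\rest z\ne E_s\rest z$, then $T_m$ also requires attention. When acting in this situation it makes no new attempt. Instead it takes the earliest such attempt, extracts from $A$ the marker which that attempt enumerated, and keeps the attempt.

\subsection{Verification}
No number is enumerated twice, so $A$ is c.e.\ in the first version and d.c.e.\ in the second. Call an attempt \emph{final} if it is kept and never discarded.

\begin{lemma}\label{lem:final}
If $T_m$ makes a final attempt at stage $s$, then $A\rest s=A_{s-1}\rest s$, and so $m\in V^A$. If the attempt has index $e$ and parameter $z$, then $\Phi_e^A\rest z=E_s\rest z\ne E\rest z$.
\end{lemma}

\begin{proof}
No stronger strategy acts after stage $s$. All markers enumerated after stage $s$ are at least $s$, and weaker strategies can extract only such markers. If $T_m$ enumerates a marker at stage $s$, it later extracts it, and it extracts nothing else after stage $s$. So $A\rest s=A_{s-1}\rest s$. An attempt with an index is kept only after we see that $E\rest z\ne E_s\rest z$.
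\end{proof}

\begin{lemma}
Every strategy acts finitely often.
\end{lemma}

\begin{proof}
Each $C_m$ acts at most twice. Suppose that $T_m$ is the strongest strategy which acts infinitely often. After its last initialisation it keeps no attempt. So it makes infinitely many attempts, each with an index, and with parameters tending to infinity.

In the d.c.e.\ version, for each of these attempts, made at stage $s$ with parameter $z$, we have $E_s\rest z=E\rest z$. So $E$ is computable, a contradiction.

In the c.e.\ version, let $c$ be the total number of attempts ever kept by $T_m$. Then $U_{m,c}$ is infinite. Since $W_{g(m,c)}$ is not $p$-quiet, some $z$ enters it at a stage $t$ with $E_t\rest z\ne E_{p(t)}\rest z$. The attempt which put $z$ into $U_{m,c}$ was therefore kept, bringing the total to $c+1$, a contradiction.
\end{proof}

Let $s_n$ be the last stage at which a strategy stronger than $S_n$ acts, or $0$ if there is none. The function $n\mapsto s_n$ is computable from $\emptyset'$. It also computes $\emptyset'$, since $m\in\emptyset'$ if and only if $C_m$ acts for the first reason by stage $s_{2m+1}$. Further, $A\ne\varphi_m$: either $C_m$ acts for the second reason, or its last marker is a number outside $A$ on which $\varphi_m$ does not converge to $0$.

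\begin{lemma}\label{lem:inversion}
$A\oplus V^A\equiv_\Tur\emptyset'$.
\end{lemma}

\begin{proof}
If $m\in V^A$, then at all large stages $T_m$ is finished, as otherwise it would keep acting. With Lemma \ref{lem:final}, this shows that $m\in V^A$ if and only if $T_m$ makes a final attempt, that is, if and only if it is finished at the end of stage $s_{2m+2}$. So $A\oplus V^A\le_\Tur\emptyset'$.

Conversely, we compute $s_{n+1}$ from $s_n$ with oracle $A\oplus V^A$. If $S_n=T_m$ and $m\in V^A$, wait for a stage after $s_n$ at which $T_m$ is finished. In all other cases, each action of $S_n$ after stage $s_n$ puts its marker into $A$ permanently. Then wait for a stage $s\ge s_n$ at whose end the marker of $S_n$ is not an element of $A$. In either case, $S_n$ never acts after the stage we found.
\end{proof}

\begin{lemma}
If $E\le_\Tur A$ then $\emptyset'\le_\Tur A$.
\end{lemma}

\begin{proof}
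We first show that each $e$ is the index of only finitely many final attempts. Suppose that it is the index of one, with parameter $z$. By Lemma \ref{lem:final}, for all large $t$, $\Phi_e^{A_{t-1}}\rest z$ converges and differs from $E_t\rest z$. The strategy $T_m$ acts only after stage $m$, with parameter at least $m$. So for large $m$, the index $e$ is never ready for $T_m$. Each $T_m$ makes at most one final attempt, so the claim follows.

Now let $\Phi_e^A=E$. We compute $s_{n+1}$ from $s_n$ using only $A$. For even $n$, the procedure of Lemma \ref{lem:inversion} already does so. Ignoring finitely many $n$, we may assume that $S_n=T_m$, where $m\ge e$ and $T_m$ makes no final attempt with index at most $e$. Search for a stage $s\ge s_n$ at whose end either $T_m$ is finished, or both of the following hold:
\begin{itemize}
\item[(i)] every marker enumerated by $T_m$ since stage $s_n$ is an element of $A$, and its current marker is not;
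\item[(ii)] for its current parameter $z$, $\Phi_e^A\rest z$ converges within $s$ steps and equals $E_s\rest z$.
\end{itemize}
Every sufficiently large stage is of this kind. We claim that $T_m$ does not act after stage $s$. This is clear if it is finished. Otherwise, suppose that it next acts at stage $t>s$. By (i) it does not extract a marker, so it makes an attempt, with parameter $z$. Either this attempt is kept at once, or it enumerates the current marker, which by (i) is later extracted. In both cases the attempt is final, so $A\rest t=A_{t-1}\rest t$.

By (ii) we have $E_s\rest z=E\rest z=E_t\rest z$, and so $e$ is ready at stage $t$. Thus the attempt is final and has index at most $e$, a contradiction. Hence $A$ computes $n\mapsto s_n$, and so computes $\emptyset'$.
\end{proof}

This completes the proofs of Proposition \ref{prop:avoid} and of Theorems \ref{thm:main} and \ref{thm:dce}.

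\section{Proof of Theorem \ref{thm:hard}}

Let $J(X)=X\oplus V^X$ be increasing on the c.e.\ sets. We enumerate a cappable $J$-hard set $A$.

\subsection{Discussion}
Let $u(m)$ be the least $u$ such that $m\in V^{A\rest u}$, and let $u(m)=0$ if $m\notin V^A$. The function $\mu(n)=\max_{m\le n}u(m)$ is computable from $J(A)$. We call $\seq{0,n,y}$ a \emph{coding number in column $n$}, and will arrange that
\begin{equation}\label{eq:code}
n\in\emptyset'\iff\seq{0,n,\mu(n)}\in A.
\end{equation}
This coding tolerates a permanent restraint of length $u(m)$ on the columns beyond~$m$.

To make $A$ cappable, given a delay function, we must hold longer and longer initial segments of $A$ until that function converges. If the function is in fact partial, one of these restraints will be permanent. So we impose a restraint only when it is covered by a computation $m\in V^A$. If some $m$ supplies arbitrarily long computations, we succeed. If none does, we make sure that $A$ can bound $u$ and so compute $V^A$, which is impossible. We guess the least suitable $m$ on a tree, using the gap method familiar from \cite{AJSS}.

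\subsection{Construction}
The nodes are the finite sequences of outcomes from $0<1<2<\cdots<\wait$. As usual, $\alpha$ lies to the left of $\beta$ if it has the smaller entry at the first place where both are defined and differ. A node of length $e$ works against $\varphi_e$.

At any time a node $\alpha$ has at most one \emph{gap}. A gap has a \emph{level} $m$ and a \emph{length} $u$. Its \emph{rank} is the maximum of $m$, $|\alpha|$ and the numerical entries of $\alpha$. The gap is \emph{intact} as long as $A\rest u$ has not changed since it was opened. While it exists and is intact, it \emph{restrains} the coding numbers below $u$ in all columns greater than its rank. Initialising $\alpha$ removes its gap.

The node also has markers $\lambda_\alpha(m)=\seq{1,\alpha,m,r}$, distinct from all coding numbers. Here $r$ is the last stage at which $\alpha$ was initialised or some $\alpha\cat m'$ with $m'\le m$ was visited, or $0$ if there is none. Markers are never restrained.

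At stage $s$ we begin by visiting the root. On visiting a node $\alpha$ of length $e$, we first initialise all nodes to its right. Next comes the \emph{coding step}: we enumerate into $A$ all currently unrestrained coding numbers below $s$ in the columns $n\in\emptyset'_s$. If $e=s$ we end the stage. Otherwise there are two cases.

\smallskip
\noindent\textbf{1.} The node has a gap, of level $m$ and opened at stage $r$. If the gap is intact and $\varphi_e(r)$ does not converge within $s$ steps, visit $\alpha\cat\wait$. Otherwise \emph{close} the gap: remove it, enumerate $\lambda_\alpha(m)$ into $A$, and then visit $\alpha\cat m$.

\smallskip
\noindent\textbf{2.} The node has no gap. For $m<s$, let $u_m$ be the least $u\le s$ such that $m\in V^{A\rest u}$ for the current version of $A$, or $0$ if there is none. Look for the least $m<s$ such that $u_m$ exceeds the number of visits so far to $\alpha\cat m$. If there is one, open a gap of level $m$ and length $u_m$, and initialise all nodes $\beta\supseteq\alpha\cat\wait$. In any case, end the stage.

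\smallskip
We write $A_s$ for the set of numbers enumerated by the end of stage $s$.

\subsection{Verification}
Call $\alpha$ \emph{true} if it is visited infinitely often, it is initialised finitely often, and there are only finitely many visits to nodes on its left. The root is true.

\begin{lemma}\label{lem:path}
Every true node $\alpha$ has a true child. The child is $\alpha\cat\wait$ only if $\alpha$ has a gap which is never removed.
\end{lemma}

\begin{proof}
If $\alpha$ has a gap which is never removed, then $\alpha\cat\wait$ is true. Suppose not, so that every gap opened after the last initialisation of $\alpha$ is closed. Then $\alpha\cat\wait$ is not true, as it is either visited finitely often or initialised infinitely often. If some $\alpha\cat m$ is visited infinitely often, then the leftmost such child is true.

So suppose that for each $m$, the number $N(m)$ of visits to $\alpha\cat m$ is finite. Then $N\le_\Tur A$. Indeed, suppose we know a stage after which $\alpha$ is not initialised and no $\alpha\cat m'$ with $m'<m$ is visited. From then on, $\lambda_\alpha(m)$ moves only after being enumerated, which happens on each visit to $\alpha\cat m$. With oracle $A$, find a later stage at which its value is not an element of $A$. No visits to $\alpha\cat m$ follow.

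We claim that $u(m)\le N(m)$ for all $m$. Otherwise $m\in V^A$, and $u_m=u(m)>N(m)$ at all large stages. Case 2 applies to $\alpha$ infinitely often, so $\alpha$ opens and closes infinitely many gaps of level at most $m$. This is impossible, since $N(0),\dots,N(m)$ are finite.

Thus $m\in V^A$ if and only if $m\in V^{A\rest N(m)}$. So $J(A)\le_\Tur A$, contrary to the assumption on $J$.
\end{proof}

Call a gap \emph{permanent} if it is never removed and is always intact. A permanent gap of level $m$ has length $u(m)$.

\begin{lemma}\label{lem:perm}
Let $\alpha$ be true. At the coding step of every sufficiently late visit to $\alpha$, each intact gap belonging to a node $\beta\not\supseteq\alpha$ is permanent.
\end{lemma}

\begin{proof}
Nodes to the right of $\alpha$ have just been initialised. Nodes to its left open only finitely many gaps altogether, and each of these is permanent, or is eventually removed or no longer intact. If $\beta\cat m\subseteq\alpha$ for some $m<\omega$, then $\beta$ has just closed its gap. If $\beta\cat\wait\subseteq\alpha$, then $\beta$ has a gap which is never removed, and which is therefore always intact.
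\end{proof}

\begin{lemma}
$A$ is $J$-hard.
\end{lemma}

\begin{proof}
We verify \eqref{eq:code}. If $n\notin\emptyset'$ then nothing in column $n$ enters $A$. Let $n\in\emptyset'$, and let $\alpha$ be the true node of length $n$. Gaps of nodes $\beta\supseteq\alpha$ have rank at least $n$. So by Lemma \ref{lem:perm}, at a late visit to $\alpha$ any gap restraining numbers in column $n$ is permanent. Its level is below $n$, so its length is at most $\mu(n)\le\seq{0,n,\mu(n)}$. Hence this coding number is unrestrained, and is enumerated.
\end{proof}

For a node $\alpha$ and $m,c<\omega$, enumerate $u$ into a set $U_{\alpha,m,c}$ at stage $s$ if $s>c$ and $\alpha$ opens a gap of level $m$ and length $u$ at stage $s$.

\begin{lemma}\label{lem:quiet}
For every delay function $q$, some $U_{\alpha,m,c}$ is $q$-quiet for $A$.
\end{lemma}

\begin{proof}
Let $q=\varphi_e$, and let $\alpha$ be the true node of length $e$. Since $q$ is total, its true child is $\alpha\cat m$ for some $m<\omega$. So $\alpha$ opens infinitely many gaps of level $m$, and their lengths tend to infinity. They all have the same rank $\rho$. We show that such a gap, of length $u$ and opened at a sufficiently late stage $s$, stays intact until it is closed.

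Consider first the coding numbers. At the coding step of the visit to $\alpha$ at stage $s$, every intact gap of rank less than $\rho$ is permanent. For nodes $\beta\not\supseteq\alpha$ this is Lemma \ref{lem:perm}, and $\alpha$ itself has no gap. For the other nodes:
\begin{itemize}
\item those extending some $\alpha\cat m'$ with $m'<m$ open only finitely many gaps altogether;
\item those extending some $\alpha\cat m'$ with $m\le m'<\omega$ open only gaps of rank at least $\rho$;
\item those extending $\alpha\cat\wait$ have no gaps, since they are initialised whenever $\alpha$ loses a gap, and are visited only while it has one.
\end{itemize}
We may assume that $\emptyset'$ has settled on $[0,\rho]$ by stage $s$. So after this coding step, no new number below $s$ in a column $n\le\rho$ ever enters $A$. In the other columns, the new gap restrains the numbers below $u$.

Next consider the markers enumerated while the gap exists. Nodes to the left of $\alpha$ are no longer visited, and nodes $\beta$ with $\beta\cat\wait\subseteq\alpha$ no longer close gaps. If $\beta\cat k\subseteq\alpha$ with $k<\omega$, then $\beta$ enumerates only markers $\lambda_\beta(k')$ with $k'\ge k$, and these were moved at stage $s$. The only other nodes that can be visited before the gap is closed, apart from $\alpha$, lie to the right of $\alpha$ or extend $\alpha\cat\wait$. They were initialised at stage $s$. So all of these markers are at least $s\ge u$.

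The gap is therefore closed only at a stage $t$ such that $q(s)$ converges within $t$ steps. Then $q(s)<t$, so $A_s\rest u=A_{q(s)}\rest u$. Thus $U_{\alpha,m,c}$ is $q$-quiet for all large $c$.
\end{proof}

\begin{lemma}
$A$ is cappable.
\end{lemma}

\begin{proof}
List the sets $U_{\alpha,m,c}$ as $\seq{U_n}$, and take $g$ from the slowdown lemma. Let $p$ be a delay function. From $s$ we can compute the finitely many pairs $(n,z)$ such that $z$ enters $U_n$ at stage $s$. For each of them, find the stage $t>s$ at which $z$ enters $W_{g(n)}$, and let $q(s)$ be the maximum of $s$ and the corresponding values $p(t)$. By Lemma \ref{lem:quiet}, some $U_n$ is $q$-quiet for $A$. Then $W_{g(n)}$ is $p$-quiet for $A$. Now apply Theorem~\ref{thm:AJSS}.
\end{proof}

\end{document}
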